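\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PVI{\mathrm{P}_{\mathrm{VI}}}
\def\rh{\mathrm{rh}}
\def\Tr{\operatorname{Tr}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\Sol{\mathcal{S}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Wall{\mathbf{Wall}}
\def\k{\kappa}
\def\si{\sigma}
\def\th{\theta}
\def\ve{\varepsilon}
\def\wt{\widetilde}

\title{\bf On the Parameters of Algebraic Solutions \\ to Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Iwasaki's rationality theorem for algebraic
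solutions to the sixth Painlev\'e equation, of his trigonometric
Diophantine conditions, and of his Tetrahedral Theorem. All three come
from one product formula, obtained by taking a determinant in the lantern
relation. No classification and no computer calculation is used. The
degree bound $7$ is lowered to the optimal value $5$ in the first two
theorems and disappears from the third.
\end{abstract}

\section{Introduction} \label{sec:intro}

An irreducible Gauss equation with algebraic solutions has rational
exponents. One sees this at once from its local monodromy, without
consulting Schwarz's list. For the sixth Painlev\'e equation the
corresponding statement is less evident, and it is false for solutions
with few branches. Iwasaki \cite{Iw} announced that seven branches force
the parameters to be rational, and that the number of branches is a common
denominator of the parameters when no local branch is univalent. On this
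theorem he based two more: a trigonometric criterion for an orbit on the
character variety to be finite, and a nonexistence result, the Tetrahedral
Theorem.

Two routes to these results are known to us. The one sketched in \cite{Iw}
attaches a linear system for the parameters to the twenty-seven lines on a
cubic surface and examines $4096$ coefficient matrices by computer. The
derivation of the system and the treatment of singular cubics are deferred
there, and the Tetrahedral Theorem needs a further geometric lemma. The
other route is to inspect the complete classification of Lisovyy and
Tykhyy \cite{LT}, which rests on vanishing sums of roots of unity and a
computer search. A related result of Cantat and Loray
\cite[Theorem C]{CL} says that a finite orbit with more than four points
is defined over a real number field.

The purpose of this article is to give a direct proof. The three basic
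pure braids multiply to the full twist, which acts on monodromy data as
conjugation by a local monodromy matrix. Over a finite orbit we take a
determinant of this relation, with values in the centralizer of that
matrix, and find that only fixed points contribute. The resulting formula
(\S\ref{sec:product}) yields the rationality of parameters (stated in
\S\ref{sec:rationality}), the trigonometric Diophantine conditions
(\S\ref{sec:tdc}) and the Tetrahedral Theorem (\S\ref{sec:tetra}), for
smooth and singular cubics alike. Riccati solutions are dealt with in
\S\ref{sec:riccati}. We quote only the foundational facts (F1)--(F4)
below, none of which concerns finite orbits.

The ingredients have precedents. The determinant is the classical transfer
homomorphism of group theory. Taking determinants in the lantern relation
is Vafa's method \cite{Vafa} for proving the rationality of conformal
weights. For the once-punctured torus, congruences linking the size of an
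orbit to the order of the boundary monodromy are due to Chen \cite{Chen};
Martin \cite{Martin} gave an elementary proof for the Markoff surface. Our
congruence (\ref{eqn:cong}) takes the place of Iwasaki's linear system.
The finite order statement in Lemma \ref{lem:cycle} is familiar from
\cite{DM,CL,LT}, and the orbit graph is that of \cite{LT}.

\section{Dynamics on Character Varieties} \label{sec:char}

Throughout, $\{i,j,k\} = \{1,2,3\}$ with $j<k$. For $\th \in \C^4$ let
$\Sol(\th) \subset \C^3$ be the cubic surface
\[
x_1x_2x_3+x_1^2+x_2^2+x_3^2-\th_1x_1-\th_2x_2-\th_3x_3+\th_4 = 0.
\]
It carries an involution $\si_i$ that keeps $x_j$, $x_k$ and replaces
$x_i$ by the number $x_i'$ defined by
\begin{equation} \label{eqn:vieta}
x_i + x_i' + x_jx_k = \th_i.
\end{equation}
Put $G = \langle \si_1,\si_2,\si_3 \rangle$. Its subgroup $G(2)$ of even
words is generated by
\[
g_1 = \si_3\si_2, \qquad g_2 = \si_1\si_3, \qquad g_3 = \si_2\si_1.
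\]
An {\sl orbit} means a $G(2)$-orbit, and its {\sl degree} is its
cardinality. Since $\si_j$ and $\si_k$ alter different coordinates,
\begin{equation} \label{eqn:fixed}
g_ix = x \iff \si_jx = \si_kx = x \iff
\left\{
\begin{array}{l}
2x_j + x_ix_k = \th_j, \\
x_ix_j + 2x_k = \th_k.
\end{array}
\right.
\end{equation}
In particular, a fixed point of $g_i$ with $x_i \ne \pm 2$ is determined
by $x_i$.

Given $a \in \C^4$, let $\R(a)$ be the set of quadruples
$M = (M_1,M_2,M_3,M_4)$ in $SL_2(\C)$ with $M_1M_2M_3M_4 = I$ and
$\Tr M_l = a_l$, and put
\begin{equation} \label{eqn:theta}
\th_i = a_ia_4 + a_ja_k, \qquad
\th_4 = a_1a_2a_3a_4 + a_1^2+a_2^2+a_3^2+a_4^2 - 4.
\end{equation}
We write ${}^hA = hAh^{-1}$, for matrices and for quadruples. Let
$C_i = M_jM_k$. The matrix $(C_iM_4)^{-1}$ is conjugate to $M_i$, so that
\begin{equation} \label{eqn:trace}
\Tr (C_iM_4) = a_i.
\end{equation}
The {\sl twist} $T_i$ is the bijection of $\R(a)$ that conjugates $M_j$
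and $M_k$ by $C_i$, keeps $M_4$, and recovers the $i$-th entry from the
product relation. (That entry is unchanged for $i = 1,3$, and is
conjugated by $M_1M_3M_1^{-1}M_3^{-1}$ for $i=2$.) It preserves $C_i$ and
commutes with simultaneous conjugation. We recall Fricke's classical
description of the character variety; see \cite{Iw03,CL}.
\begin{enumerate}
\item[(F1)] The functions $x_i = \Tr C_i$ map $\R(a)$ onto $\Sol(\th)$,
and $T_i$ covers $g_i$. Two irreducible quadruples with the same image are
conjugate under $SL_2(\C)$.
\end{enumerate}

The twists satisfy the {\sl lantern relation}
\begin{equation} \label{eqn:lantern}
T_3T_2T_1M = {}^{P}M, \qquad P = M_1M_2M_3 = M_4^{-1}.
\end{equation}
To check it, it suffices to follow the first and third entries. The three
conjugating matrices are successively $M_2M_3$, $PM_2^{-1}$ and
${}^P(M_1M_2)$, and they give
\[
(M_1,\, M_3) \mapsto (M_1,\, {}^{M_2}M_3) \mapsto
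({}^{PM_2^{-1}}M_1,\, {}^PM_3) \mapsto ({}^PM_1,\, {}^PM_3).
\]
Directly from the definition we also have
\begin{equation} \label{eqn:commute}
T_iM = \left\{
\begin{array}{ll}
M & \mbox{if $M_j$ commutes with $M_k$}, \\[1mm]
{}^{C_i}M & \mbox{if $C_i$ commutes with $M_4$}.
\end{array}
\right.
\end{equation}

\section{Painlev\'e VI and the Riemann-Hilbert Correspondence}
\label{sec:RH}

Let $\K$ be the set of $\k = (\k_0,\dots,\k_4) \in \C^5$ with
$2\k_0+\k_1+\k_2+\k_3+\k_4 = 1$. The equation $\PVI(\k)$ is the system
$dq/dz = \partial H/\partial p$, $dp/dz = -\partial H/\partial q$, where
\[
\begin{split}
z(z-1)H = {}& q(q-1)(q-z)p^2 + \k_0(\k_0+\k_4)(q-z) \\
& - \{\k_1(q-1)(q-z) + (\k_2-1)q(q-1) + \k_3q(q-z)\}p.
\end{split}
\]
The affine Weyl group $W = W(D_4^{(1)})$ acts on $\K$ through reflections
$s_0,\dots,s_4$. Here $s_0$ changes the sign of $\k_0$ and adds $\k_0$ to
each other coordinate, while for $l \ge 1$ the reflection $s_l$ changes
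the sign of $\k_l$ and adds $\k_l$ to $\k_0$. Since
$(s_0s_4\k)_4 = \k_0$ and $(s_ls_0\k)_0 = \k_l$ for $l \ge 1$,
\begin{equation} \label{eqn:transitive}
\mbox{each of $\k_0,\dots,\k_4$ equals $(w\k)_4$ for some $w \in W$.}
\end{equation}
Define $\th = \rh(\k)$ by (\ref{eqn:theta}) with $a_i = 2\cos\pi\k_i$ for
$i = 1,2,3$ and $a_4 = -2\cos\pi\k_4$. Let $\M_z(\k)$ be the space of
solution germs at a base point $z \ne 0,1,\infty$, that is, Okamoto's
space of initial conditions. We use the following standard facts.
\begin{enumerate}
\item[(F2)] The map $\rh : \K \to \C^4$ is surjective and $W$-invariant
\cite{IIS0,IIS1,CL}.
\item[(F3)] The Riemann-Hilbert correspondence identifies $\M_z(\k)$ with
the minimal resolution $\wt{\Sol}(\th)$ of $\Sol(\th)$, and analytic
continuation with the lifted action of $G(2)$. Up to order, inversion and
conjugation, the loops around $0$, $1$, $\infty$ act as $g_1$, $g_2$,
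$g_3$. The exceptional set consists of the germs of the {\sl Riccati
solutions} \cite{IIS1,IIS2}.
\item[(F4)] Every $W$-orbit contains a point $\k$ for which the
exceptional set is the union of the classical Riccati curves
$E_l \cong \P^1$ over the indices $l$ with $\k_l = 0$. Here
$E_0,\dots,E_4$ are given by $p = 0$, $q = 0$, $q = z$, $q = 1$,
$q = \infty$. The last four cases are carried into one another by
symmetries of the equation that fix $z$ and permute $\k_1,\dots,\k_4$
\cite{Okamoto,Watanabe,ST,IIS1}.
\end{enumerate}
The {\sl degree} of an algebraic solution is the number of its germs at
the base point. A {\sl univalent local branch} at $0$, $1$ or $\infty$ is
one of these germs that is fixed by the loop around that point. By (F3), a
non-Riccati algebraic solution of degree $d$ gives an orbit
$\O \subset \Sol(\th)$ of degree $d$, and it has a univalent local branch
exactly when some $g_i$ has a fixed point in $\O$.

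\section{Rationality of Parameters} \label{sec:rationality}

\begin{theorem} \label{thm:rationality}
Suppose that $\PVI(\k)$ has an algebraic solution of degree $d$.
\begin{enumerate}
\item If $d \ge 5$, then $\k \in \Q^5$.
\item If the solution has no univalent local branch at any of $0$, $1$,
$\infty$, then $d\k \in \Z^5$.
\end{enumerate}
\end{theorem}

This is the rationality theorem of \cite{Iw}, where assertion (1) is
stated for $d \ge 7$. The proof is given in \S\ref{sec:product} for
non-Riccati solutions and in \S\ref{sec:riccati} for Riccati solutions.

\begin{example} \label{ex:four}
For $t \ne 1$ and $\th = (t+2,t+2,t+2,3t+2)$, the points $(1,1,1)$,
$(t,1,1)$, $(1,t,1)$, $(1,1,t)$ form an orbit. It corresponds to a known
family of algebraic solutions of degree $4$ \cite{CL,LT}. If $t$ is
transcendental, no $\k$ with $\rh(\k) = \th$ is rational. So the bound $5$
is optimal, here and in Theorem \ref{thm:tdc} below.
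\end{example}

\section{A Product Formula} \label{sec:product}

Let $\th = \rh(\k)$ and let $\O \subset \Sol(\th)$ be a finite orbit of
degree $d \ge 2$. Every quadruple over $\O$ is irreducible and has
$M_4 \ne \pm I$. Indeed, the twists do not change the diagonal entries of
a triangular quadruple, and by (\ref{eqn:commute}) they only conjugate a
quadruple with $M_4 = \pm I$. In either case the image in $\Sol(\th)$
would be fixed by $G(2)$.

Fix a non-scalar $N \in SL_2(\C)$ of trace $a_4$; all such matrices are
conjugate. Put
\[
X = \{\, M \in \R(a) \mbox{ over } \O \,:\, M_4 = N \,\}, \qquad
\Gamma = \{\, h \in SL_2(\C) \,:\, hN = Nh \,\}/\{\pm I\}.
\]
By (F1) and Schur's lemma, $X \to \O$ is onto and $\Gamma$ acts simply
transitively on each fiber by conjugation. The twists preserve $X$ and
commute with $\Gamma$. Any matrix commuting with a non-scalar $2 \times 2$
matrix is a polynomial in it. Hence $\Gamma$ is abelian, and
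\begin{equation} \label{eqn:scalar}
\mbox{if $h \in SL_2(\C)$ commutes with $A$ and $B$, and $AB \ne BA$,
then $h = \pm I$.}
\end{equation}

\begin{lemma} \label{lem:cycle}
Let $M \in X$ lie over $x$, let $n$ be the period of $x$ under $g_i$, and
define $h \in \Gamma$ by $T_i^nM = {}^hM$. Then one of the following holds.
\begin{enumerate}
\item[\rm (a)] $M_j$ commutes with $M_k$, $n = 1$, and $h = \pm I$.
\item[\rm (b)] $C_i$ commutes with $N$, $n = 1$, and $h = \pm C_i$.
\item[\rm (c)] $C_i \ne \pm I$, $C_i^n = \pm I$, and $h = \pm I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the pairs $(M_j,M_k)$, $(C_i,N)$ commutes, then
(\ref{eqn:commute}) gives (a) or (b). Suppose that neither does. Since
$T_i^n$ conjugates $M_j$ and $M_k$ by $C_i^n$, the matrix $h^{-1}C_i^n$
commutes with both, and (\ref{eqn:scalar}) gives $h = \pm C_i^n$. So $h$
commutes with $C_i$ as well as with $N$, and (\ref{eqn:scalar}) gives
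$h = \pm I$.
\end{proof}

Choose $M(x) \in X$ over each $x \in \O$, and write $C_i(x)$ for its
matrix $C_i$. Let $F$ be the set of pairs $(x,i)$ for which $M(x)$ falls
under case (b). Note that $g_ix = x$ for all $(x,i) \in F$.

\begin{lemma}[Product formula] \label{lem:product}
We have $\displaystyle N^{-d} = \pm \prod_{(x,i) \in F} C_i(x)$.
\end{lemma}

\begin{proof}
A bijection $T$ of $X$ commuting with $\Gamma$ induces a permutation $g$
of $\O$. Write $TM(x) = {}^{h_x}M(gx)$ with $h_x \in \Gamma$, and put
\[
\delta(T) = \prod_{x \in \O} h_x \in \Gamma.
\]
Since $\Gamma$ is abelian, $\delta(TT') = \delta(T)\delta(T')$. So
(\ref{eqn:lantern}) gives $\delta(T_3)\delta(T_2)\delta(T_1) = N^{-d}$ in
$\Gamma$. For $T = T_i$, the product of the $h_x$ along one cycle of $g_i$
is the element $h$ of Lemma \ref{lem:cycle}. It is $C_i(x)$ in case (b)
and trivial otherwise.
\end{proof}

Consider the eigenline of $N$ for the eigenvalue
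$-\exp(\pi\sqrt{-1}\,\k_4)$. For $(x,i) \in F$ it is preserved by
$C_i(x)$, and by (\ref{eqn:trace}) the matrix $C_i(x)N$ acts on it as
$\exp(-\pi\sqrt{-1}\,\ve\k_i)$ for a sign $\ve = \ve(x,i)$, which we fix.
Thus $C_i(x)$ acts on it as $-\exp(-\pi\sqrt{-1}\,(\k_4+\ve\k_i))$, so that
\begin{equation} \label{eqn:xi}
x_i = -2\cos\pi(\k_4+\ve\k_i) \qquad \mbox{for } (x,i) \in F,
\end{equation}
and Lemma \ref{lem:product} implies
\begin{equation} \label{eqn:cong}
d\k_4 \equiv \sum_{(x,i) \in F} (\k_4+\ve\k_i) \pmod{\Z}.
\end{equation}
By (F2), everything above may be applied to the same orbit $\O$ with any
$w\k$, $w \in W$, in place of $\k$. The non-Riccati case of Theorem
\ref{thm:rationality} is contained in the next statement.

\begin{proposition} \label{prop:orbit}
Let $\O \subset \Sol(\rh(\k))$ be a finite orbit of degree $d$.
\begin{enumerate}
\item If $d \ge 5$, then $\k \in \Q^5$.
\item If no $g_i$ has a fixed point in $\O$, then $d\k \in \Z^5$.
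\end{enumerate}
\end{proposition}

\begin{proof}
In (2) we have $d \ge 2$ and $F = \emptyset$, so $d\k_4 \in \Z$ by
(\ref{eqn:cong}). The same holds for every $w\k$, and
(\ref{eqn:transitive}) gives the assertion.

For (1), suppose that $d \ge 2$ and $\k \notin \Q^5$. We show that
$d \le 4$. Choose a nonzero $\Q$-linear map
$\ell : \sum_l \Q\k_l \to \Q$ with $\ell(1) = 0$, and put
$v_l = \ell(\k_l)$. The reflections $s_0,\dots,s_3$ act on
$(v_0,\dots,v_3)$ as the simple reflections of the finite Weyl group of
type $D_4$. Moving $\k$ by this group, we may assume that
$v_0,\dots,v_3 \le 0$. As $2v_0+v_1+v_2+v_3+v_4 = 0$ and $v \ne 0$, we
then have
\[
v_4 > 0, \qquad |v_1|+|v_2|+|v_3| \le v_4.
\]
Apply $\ell$ to (\ref{eqn:cong}). Let $F' \subset F$ index the nonzero
terms $v_4+\ve v_i$ on the right, and put $m = |F'| \ge 1$. For
$(x,i) \in F'$ the number $\k_4+\ve\k_i$ is not rational, so
$x_i \ne \pm2$ by (\ref{eqn:xi}). By (\ref{eqn:xi}) and (\ref{eqn:fixed}),
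$x$ is then determined by $(i,\ve)$. Hence each pair $(i,\ve)$ occurs at
most once, and
\begin{equation} \label{eqn:estimate}
dv_4 = \sum_{(x,i) \in F'} (v_4+\ve v_i)
\le mv_4+|v_1|+|v_2|+|v_3| \le (m+1)v_4.
\end{equation}

Since $m \ge 1$, some point of $\O$ is fixed by some $\si_j$, so $\O$ is
also a $G$-orbit. Join $x$ to $\si_ix$ whenever they differ. This makes
$\O$ a connected graph whose $d$ vertices have valency at most three. For
$(x,i) \in F'$, the only involution moving $x$ is $\si_i$, by
(\ref{eqn:fixed}). So $F'$ supplies $m$ distinct vertices of valency one.
There are at least $d-1$ edges, whence $2(d-1) \le m+3(d-m)$, that is,
$2m \le d+2$. Together with $d \le m+1$ this gives $d \le 4$.
\end{proof}

\begin{remark}
The graph is not needed for the original bound. The six numbers
$v_4 \pm v_i$ are nonnegative and add up to $6v_4$, so the equality in
(\ref{eqn:estimate}) already gives $d \le 6$.
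\end{remark}

\section{Riccati Solutions} \label{sec:riccati}

We complete the proof of Theorem \ref{thm:rationality}. The group $W$ and
the symmetries in (F4) preserve the additive group $\sum_l \Z\k_l$. They
also preserve the number of germs of a solution and its branching at $0$,
$1$, $\infty$; for $W$ this follows from (F2) and (F3). So we may assume
that the solution lies on $E_0$ or on $E_1$.

On $E_0$ we have $\k_0 = 0$ and $p = 0$, and $u = q$ satisfies
\begin{equation} \label{eqn:riccati}
z(z-1)u' = \lambda u^2 + b(z)u - \mu z, \qquad
b(z) = \k_1+\k_2-1+(\k_1+\k_3)z,
\end{equation}
with $(\lambda,\mu) = (\k_4,\k_1)$. On $E_1$ we have $\k_1 = 0$ and
$q = 0$, and $u = 1/p$ satisfies
\[
z(z-1)u' = \k_0(\k_0+\k_4)u^2 + (\k_2-1+\k_3z)u + z.
\]
This takes the form (\ref{eqn:riccati}) when we rename
$s_1s_0\k = (0,-\k_0,\k_2+\k_0,\k_3+\k_0,\k_4+\k_0)$ as $\k$. In both
cases, therefore, we have (\ref{eqn:riccati}) with $\k_0 = 0$ and
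$\lambda\mu = \k_1\k_4$. Through $u = y_1/y_2$, its solution germs are the
lines in the solution space of the Fuchsian system
\[
z(z-1)\,y' = \begin{pmatrix} b(z) & -\mu z \\ -\lambda & 0 \end{pmatrix} y.
\]
The eigenvalues of the residues at $0$, $1$, $\infty$ are respectively
\[
\{0,\, \k_3+\k_4\}, \qquad \{\k_1,\, -\k_4\}, \qquad \{0,\, -\k_1-\k_3\}.
\]
The monodromy matrices $A_0$, $A_1$, $A_\infty$ have product $I$ and
permute the $d$ lines that represent our solution.

If $d \ge 3$, a power of each $A_\nu$ fixes three lines and is scalar. So
the differences $\k_3+\k_4$, $\k_1+\k_4$, $\k_1+\k_3$ are rational. Since
$\k_0 = 0$ and $\k_1+\k_2+\k_3+\k_4 = 1$, assertion (1) follows.

For (2), let $\Phi$ be a nonzero binary form of degree $d$ vanishing on
the $d$ lines. Then $\Phi \circ A = \chi(A)\Phi$ for a character $\chi$ of
the monodromy group. By hypothesis no eigenvector of $A_\nu$ is a zero of
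$\Phi$. Evaluating at an eigenvector gives $\chi(A_\nu) = \rho^d$ for
every eigenvalue $\rho$ of $A_\nu$. Both $A_0$ and $A_\infty$ have the
eigenvalue $1$, so $\chi$ is trivial, and all six eigenvalues are $d$-th
roots of unity. Thus $d\k_1$, $d\k_4$, $d\k_3$ are integers, and so is
$d\k_2$. \qed

\section{Trigonometric Diophantine Conditions} \label{sec:tdc}

\begin{theorem} \label{thm:tdc}
Let $\th \in \C^4$ and let $\O \subset \Sol(\th)$ be an orbit with at
least five points. Then $\O$ is finite if and only if
$\O \subset (2\cos\pi\Q)^3$. In that case $\th_1,\dots,\th_4$ are real
cyclotomic integers with $|\th_1|, |\th_2|, |\th_3| < 8$ and
$|\th_4| < 28$.
\end{theorem}

\begin{proof}
Let $x \in \O$. The number $x_i'$ in (\ref{eqn:vieta}) is a coordinate of
$\si_j\si_ix \in \O$. If $\O \subset (2\cos\pi\Q)^3$, the six numbers
$x_i$, $x_i'$ therefore generate a number field $K$. By (\ref{eqn:vieta})
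it contains $\th_1$, $\th_2$, $\th_3$, and hence $\O \subset K^3$. Only
finitely many roots of unity have degree at most $2[K:\Q]$, so
$K \cap 2\cos\pi\Q$ is finite. Thus $\O$ is finite.

Conversely, let $\O$ be finite and write $\th = \rh(\k)$ by (F2).
Proposition \ref{prop:orbit} gives $\k \in \Q^5$. Apply Lemma
\ref{lem:cycle} to $M(x)$. In case (a) the matrices $M_j$, $M_k$ share an
eigenvector, so $x_i = 2\cos\pi(\k_j\pm\k_k)$. In case (b) we have
(\ref{eqn:xi}). In case (c) the matrix $C_i$ has finite order. In all
cases $x_i \in 2\cos\pi\Q$.

The $a_l$ lie in $2\cos\pi\Q$, so the $\th_l$ are real cyclotomic integers
by (\ref{eqn:theta}). Some generator of $G(2)$ moves $x$. Case (c) holds
for its index, so one coordinate of $x$ lies strictly between $-2$ and
$2$. Hence $|\th_i| \le |x_i|+|x_i'|+|x_jx_k| < 8$ for all three $i$.
Finally (\ref{eqn:theta}) gives $-20 \le \th_4 \le 28$. The value $28$
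would require $a_1a_4 = a_2a_3 = \pm4$, contrary to $|\th_1| < 8$.
\end{proof}

\section{Tetrahedral Theorem} \label{sec:tetra}

Let $\Wall \subset \K$ be the union of the $W$-translates of the
hyperplanes $\k_l = 0$. The Tetrahedral Theorem of \cite{Iw} is the
following statement for solutions of degree $d \ge 7$ on the strata of
$\Wall$ of types $A_1$, $A_2$, $A_3$ and $D_4$. Neither restriction is
needed.

\begin{theorem} \label{thm:tetra}
If $\k \in \Wall$, then every non-Riccati algebraic solution to $\PVI(\k)$
has a univalent local branch at one of the points $0$, $1$, $\infty$.
\end{theorem}

\begin{proof}
Otherwise we obtain a finite orbit $\O \subset \Sol(\th)$ of degree
$d \ge 2$ in which no $g_i$ has a fixed point. By (F2) and
(\ref{eqn:transitive}) we may assume that $\k_4 = 0$. Since
$F = \emptyset$, Lemma \ref{lem:product} gives $N^d = \pm I$. But $N$ is
non-scalar of trace $-2$, so it is a Jordan block and no positive power of
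it is scalar.
\end{proof}

\end{document}
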